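\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\allowdisplaybreaks[1]

\title[Walsh distribution of the Dobbertin function]{The value distribution of the Walsh transform of the Dobbertin APN function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
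\begin{abstract}
The Walsh coefficients of an APN function measure its resistance to linear attacks and give the weights of an associated binary code. K\"olsch recently expressed the Walsh coefficients of the Dobbertin APN function on $\F_{q^5}$, $q=2^m$, through elliptic curves over $\F_q$, and found the set of their absolute values. We determine how often each coefficient occurs, including its sign. For odd $t$ with $0<t<2\sqrt q$, the absolute value $q^2t$ has multiplicity $(q^5-1)(q^4-q^2+1+qt^2)H(t^2-4q)$, where $H$ is the Kronecker class number. An explicit convolution of Kloosterman sums over $\F_q$ separates the two signs, and all other multiplicities are polynomials in $q$. As applications, we obtain the weight distribution of the cyclic code of the Dobbertin function and the number of minimum weight words in the related code of distance $6$.
\end{abstract}
\maketitle

\section{Introduction}
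The strength of an S-box against differential and linear cryptanalysis is described by the following two notions.

\begin{definition}[APN function]
A function $F\colon\F_{2^n}\to\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if no equation $F(x+a)+F(x)=b$ with $a\ne0$ has more than two solutions $x$.
\end{definition}

\begin{definition}[Walsh spectrum]
The \emph{Walsh coefficients} of $F$ are the integers
\[
W_F(a,b)=\sum_{x\in\F_{2^n}}(-1)^{\Tr_{\F_{2^n}/\F_2}(aF(x)+bx)},\qquad a\ne0.
\]
Listed with their multiplicities, they form the \emph{Walsh spectrum} of $F$. Their absolute values, again with multiplicities, form the \emph{extended Walsh spectrum}.
\end{definition}

For a monomial $F$, the multiplicities are the weight distribution of a cyclic code with two nonzeros. If the monomial is a permutation, they are also the cross-correlation distribution of two $m$-sequences. Six infinite families of APN monomials are known. In the Gold, Kasami, Welch and Niho families there are at most five Walsh values, and their multiplicities are classical. For the inverse function the multiplicities are class numbers, by a theorem of Lachaud and Wolfmann~\cite{LW}; see also~\cite{SV}. This leaves the family of Dobbertin~\cite{Dob},
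\[
F(x)=x^{D},\qquad D=q^4+q^3+q^2+q-1,\qquad x\in\F_{q^5},\quad q=2^m .
\]

Canteaut, Charpin and Dobbertin~\cite{CCD} studied the $2$-divisibility of its Walsh coefficients, and Budaghyan et al.~\cite{BCCDK} proposed a list of values on the basis of computations. The decisive step is due to K\"olsch~\cite{Kol}. He attached an elliptic curve over $\F_q$ to each Walsh coefficient, apart from a few that can be evaluated directly, and deduced which absolute values occur. His argument exhibits one coefficient of each absolute value and does not address multiplicities. To our knowledge these have not been determined, and finding them is the purpose of this paper. We take K\"olsch's formula as our starting point and count exactly how often each ordinary elliptic curve appears in it. Table~\ref{tab:history} summarizes the situation.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}ll@{}}
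\toprule
Information on the Walsh coefficients & Reference\\
\midrule
Divisibility by $q^2$ & \cite{CCD}\\
Formula for each coefficient, set of absolute values, linearity & \cite{Kol}\\
Number of occurrences of each ordinary curve & Theorem~\ref{thm:fibres}\\
Extended Walsh spectrum with multiplicities & Theorem~\ref{thm:main}\\
Walsh spectrum with signs and multiplicities & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\medskip
\caption{Results on the Dobbertin APN function.}
\label{tab:history}
\end{table}

\section{Notation and statement of major results}
Throughout, $m\ge1$, $q=2^m$, $K=\F_q$ and $L=\F_{q^5}$. We write
\[
\psi(x)=(-1)^{\Tr_{K/\F_2}(x)},\qquad \eps=\psi(1)=(-1)^m,\qquad
\Kl(k)=\sum_{u\in K^\times}\psi(u+k/u)\quad(k\in K).
\]
For even $m$ we put $\rho=(-2)^{m/2}$, so that $\rho^2=q$. If $a\in L$, then $e_j(a)\in K$ denotes the $j$th elementary symmetric function of $a,a^q,\dots,a^{q^4}$. Thus $e_1$ is the trace and $e_5$ is the norm from $L$ to $K$. The bracket $[\,\cdot\,]$ equals $1$ if the enclosed statement holds and $0$ otherwise.

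Let $W(a,b)$ be the Walsh transform of $x^D$ on $L$, and put $W(a)=W(a,1)$. The values at $b=0$ are known~\cite[Lemma~2.1]{Kol}: for $a\neq0$,
\begin{equation}\label{eq:bzero}
W(a,0)=\begin{cases}
0,& m\text{ odd},\\
q^2\rho,& m\text{ even, $a$ not a cube},\\
-2q^2\rho,& m\text{ even, $a$ a cube}.
\end{cases}
\end{equation}
For $b\ne0$ we have $W(a,b)=W(ab^{-D})$. Hence the value $q^2t$ is taken by exactly $(q^5-1)\nu(t)$ pairs $(a,b)$ with $ab\ne0$, where
\[
\nu(t)=\#\{a\in L^\times: W(a)=q^2t\}.
\]
Our task is to find $\nu$. The input from~\cite{Kol} is the following.

\begin{theorem}[{K\"olsch \cite[Theorems~2.2 and~2.3]{Kol}}]\label{thm:kolsch}
Let $a\in L^\times$.
\begin{enumerate}
\item[(i)] If $a=1$, then $W(a)=-\eps q^2(q+1)$.
\item[(ii)] If $e_1(a)=0$, then
$W(a)=q^2\sum_{u\in K}\psi\bigl((u^3+e_2(a)u+e_3(a))/e_5(a)\bigr)$.
\item[(iii)] If $e_1(a)\ne0$ and $a\ne1$, then $W(a)=q^2\psi(d(a))\Kl(k(a))$, where
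\[
d(a)=\frac{e_2(a)}{e_1(a)^2}+\frac{e_5(a)}{e_1(a)^3},\qquad
k(a)=\frac{e_5\bigl(e_1(a)^2+e_5(a)/a\bigr)}{e_1(a)^{12}}\ne0 .
\]
\end{enumerate}
\end{theorem}

In geometric terms, $W(a)=q^2(\#\mathcal E_a(K)-q-1)$ for $a\ne0,1$ and an explicit elliptic curve $\mathcal E_a$. This curve is supersingular in case (ii). In case (iii) it is $K$-isomorphic to $E_{d(a),k(a)}$, where $E_{d,k}$ is the curve $y^2+xy=x^3+dx^2+k$; see~\cite[Section~8]{Kol}. The pair $(\psi(d),k)$ classifies ordinary elliptic curves up to $K$-isomorphism.

For $k\in K^\times$, define
\begin{align}
A(k)&=q^4-q^2+1+q\Kl(k)^2,\label{eq:A}\\
B(k)&=q\Kl(k)-\eps(q+1)+\eps\sum_{\tau\in K\setminus\{0,1\}}
\left(\Kl\Bigl(\frac{\tau}{(1+\tau)^4}\Bigr)^2-q\right)\Kl\Bigl(\frac k\tau\Bigr).\label{eq:B}
\end{align}
Our first result gives the fibres of the map $a\mapsto\mathcal E_a$ over ordinary curves.

\begin{theorem}\label{thm:fibres}
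Let $k\in K^\times$ and $\delta\in\{1,-1\}$. Exactly
\[
\tfrac12\bigl(A(k)+\delta B(k)\bigr)
\]
elements $a\in L\setminus\{1\}$ with $e_1(a)\ne0$ satisfy $k(a)=k$ and $\psi(d(a))=\delta$. This number is always positive, and $|B(k)|\le6q^{5/2}$.
\end{theorem}

For $\Delta<0$, let $H(\Delta)$ be the Kronecker class number. It counts the $\mathrm{SL}_2(\ZZ)$-classes of positive definite integral binary quadratic forms of discriminant $\Delta$, primitive or not. The main theorem is as follows.

\begin{theorem}\label{thm:main}
The multiplicities $\nu(t)$ of the Dobbertin function are as follows.
\begin{enumerate}
\item[(i)] $\nu(-\eps(q+1))=1$.
\item[(ii)] If $m$ is odd, then
\[
\nu(0)=\frac{(q^2+1)(q^2-2)}2,\qquad \nu(\pm\sqrt{2q})=\frac{q^2(q^2+1)}4 .
\]
If $m$ is even, then
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
t&0&\rho&-\rho&2\rho&-2\rho\\\hline
\nu(t)/(q^2-1)&\frac{q^2}4&\frac{q^2+2}3&\frac{q^2}3&\frac{q^2}{24}&\frac{q^2+8}{24}
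\end{array}
\]
\item[(iii)] If $t$ is odd and $|t|<2\sqrt q$, then
\begin{align}
\nu(t)+\nu(-t)&=(q^4-q^2+1+qt^2)\,H(t^2-4q),\label{eq:sum}\\
\nu(t)-\nu(-t)&=\sum_{\substack{k\in K^\times\\ \Kl(k)=t}}B(k)-\sum_{\substack{k\in K^\times\\ \Kl(k)=-t}}B(k).\label{eq:diff}
\end{align}
\end{enumerate}
For every other $t$ we have $\nu(t)=0$.
\end{theorem}

The extended Walsh spectrum is thus known in closed form. The signs are given by a formula that involves only the Kloosterman sums of the subfield $K$; we have no expression for Eq.~\eqref{eq:diff} in terms of class numbers. Theorem~\ref{thm:main} also gives the signed version of the list of absolute values in~\cite[Theorem~2.4]{Kol}.

\begin{corollary}\label{cor:values}
The Walsh coefficients of the Dobbertin function are exactly the numbers $q^2t$, where $t=-\eps(q+1)$, or $t$ is odd with $|t|<2\sqrt q$, or
\[
t\in\{0,\pm\sqrt{2q}\}\quad(m\text{ odd}),\qquad t\in\{0,\pm\sqrt q,\pm2\sqrt q\}\quad(m\text{ even}).
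\]
For odd $t$ with $|t|<2\sqrt q$, both $\nu(t)$ and $\nu(-t)$ equal $\frac12q^4H(t^2-4q)\bigl(1+O(q^{-3/2})\bigr)$, with an absolute implied constant.
\end{corollary}

\section{A change of variables and further preparation}
We collect some standard facts; see~\cite[Chapter~5]{LN} for background on character sums. We constantly use that squaring permutes $K$, that $\psi(x^2)=\psi(x)$, and that $\Kl(k^2)=\Kl(k)$. For $p\ne0$, the polynomial $X^2+pX+e$ has $1+\psi(e/p^2)$ roots in $K$. We have $\Kl(0)=-1$, and orthogonality gives
\begin{gather}
\sum_{u\in K^\times}\psi(\alpha u+\beta/u)=\Kl(\alpha\beta)+q[\alpha=\beta=0]\qquad(\alpha,\beta\in K),\label{eq:kl}\\
\sum_{\kappa\in K}\Kl(c\kappa)=0,\qquad \sum_{\kappa\in K}\psi(\kappa)\Kl(c\kappa)=q\psi(c)\qquad(c\in K^\times).\label{eq:klsum}
\end{gather}

Multiplicative characters $\chi$ of $K$ are extended by $\chi(0)=0$, and $\chi_0$ is the trivial one. A function $\Phi$ on $K^\times$ is determined by the numbers
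\[
\widehat\Phi(\chi)=\sum_{k\in K^\times}\Phi(k)\chi(k).
\]
The Gauss sums $g(\chi)=\widehat\psi(\chi)$ satisfy $g(\chi_0)=-1$, $g(\chi^2)=g(\chi)$ and $\widehat{\Kl}(\chi)=g(\chi)^2$. If $\chi\ne\chi_0$, then also $\chi^2\neq\chi_0$, and
\begin{equation}\label{eq:gauss}
g(\chi)g(\bar\chi)=q,\qquad \sum_{x\in K}\chi(x)\psi(ux)=\bar\chi(u)g(\chi)\quad(u\in K).
\end{equation}
Carlitz~\cite{Car69} proved that $\sum_{x,y\in K^\times}\psi(x+y+k/(xy))=\Kl(k)^2-q$ for $k\ne0$. Equivalently, for all $\chi$,
\begin{equation}\label{eq:carlitz}
\sum_{k\in K^\times}\bigl(\Kl(k)^2-q\bigr)\chi(k)=g(\chi)^3 .
\end{equation}

Put $V=\{\theta\in L:e_1(\theta)=0\}$. Since $e_1(u)=u$ for $u\in K$, we have $L=K\oplus V$. For $z\in L$ and $u\in K$,
\begin{equation}\label{eq:shift}
e_1(z+u)=e_1(z)+u,\qquad e_2(z+u)=e_2(z)+4ue_1(z)+10u^2=e_2(z).
\end{equation}

The next lemma makes the functions $d(a)$ and $k(a)$ simple enough for counting. The elements used in the proof of~\cite[Theorem~2.4]{Kol} to realize the odd values lie in the slice $e_1(z)=0$.

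\begin{lemma}\label{lem:change}
The map
\[
a\longmapsto z=\frac a{e_1(a)}+\frac{e_5(a)}{e_1(a)^3}
\]
is a bijection from $\{a\in L:e_1(a)\ne0\}$ onto $\{z\in L:e_1(z)\ne1\}$. It sends $1$ to $0$, and
\[
k(a)=\frac{e_5(z)}{1+e_1(z)},\qquad d(a)=e_2(z)+e_1(z)+1 .
\]
\end{lemma}
\begin{proof}
Write $a=\lambda c$ with $\lambda=e_1(a)$ and $e_1(c)=1$, and put $\mu=\lambda^2e_5(c)$. Then $z=c+\mu$. For fixed $c$, the map $\lambda\mapsto\mu$ permutes $K^\times$. By Eq.~\eqref{eq:shift}, $e_1(z)=1+\mu$, so $(c,\mu)\mapsto z$ is a bijection onto the stated set. For $a=1$ we have $c=\mu=1$. Next,
\[
d(a)=e_2(c)+\mu=e_2(z)+e_1(z)+1.
\]
Finally, $e_1(a)^2+e_5(a)/a=\lambda^2(1+\mu/c)=\lambda^2z/c$. Taking norms gives $k(a)=e_5(z)/(\lambda^2e_5(c))=e_5(z)/\mu$.
\end{proof}

For $k\in K^\times$, let $Z_k$ be the set of $z\in L^\times$ with $e_1(z)\neq1$ and $e_5(z)=k(1+e_1(z))$. Put
\[
\mathcal A(k)=\#Z_k,\qquad \mathcal B(k)=\sum_{z\in Z_k}\psi\bigl(e_2(z)+e_1(z)+1\bigr).
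\]
By Lemma~\ref{lem:change}, the number sought in Theorem~\ref{thm:fibres} is $\frac12(\mathcal A(k)+\delta\mathcal B(k))$. We will show that $\mathcal A=A$ and $\mathcal B=B$. The first equality follows from the Gauss sum method for counting elements by trace and norm (compare~\cite{Moi08}).

\begin{proposition}\label{prop:A}
For all $k\in K^\times$ we have $\mathcal A(k)=A(k)$.
\end{proposition}
\begin{proof}
Let $\chi\ne\chi_0$. By Eq.~\eqref{eq:gauss},
\[
\widehat{\mathcal A}(\chi)=\sum_{z\in L}\chi(e_5(z))\bar\chi(1+e_1(z))
=\frac1{g(\chi)}\sum_{\lambda\in K^\times}\chi(\lambda)\psi(\lambda)\sum_{z\in L}\chi(e_5(z))\psi(\lambda e_1(z)).
\]
The inner sum is $\bar\chi(\lambda)^5g(\chi)^5$ by the Davenport--Hasse theorem~\cite[Theorem~5.14]{LN}. Hence
\[
\widehat{\mathcal A}(\chi)=g(\chi)^4g(\bar\chi^4)=g(\chi)^4g(\bar\chi)=qg(\chi)^3 .
\]
Also $\widehat{\mathcal A}(\chi_0)=q^5-q^4-1=(q-1)(q^4+1)+qg(\chi_0)^3$. By Eq.~\eqref{eq:carlitz}, the function $A=q^4+1+q(\Kl^2-q)$ has the same transform.
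\end{proof}

\section{The elements of trace zero}
The goal of this section is to find the distribution of $W(a)$ in case (ii) of Theorem~\ref{thm:kolsch}. We first need the distribution of $(e_2,e_3)$ on $V$. This amounts to counting irreducible quintics with three prescribed coefficients, a problem treated in general degree in~\cite{AGGMY,Gor}. In degree five there is a short direct argument.

\begin{lemma}\label{lem:bent}
For $(\beta,\gamma)\in K^2\setminus\{(0,0)\}$,
\[
\sum_{\theta\in V}\psi\bigl(\beta e_2(\theta)+\gamma e_3(\theta)\bigr)=\eps q^2 .
\]
Consequently, for $c_2,c_3\in K$, the number of $\theta\in V\setminus\{0\}$ with $e_2(\theta)=c_2$ and $e_3(\theta)=c_3$ is
$q^2-\eps+(\eps q^2-1)[c_2=c_3=0]$.
\end{lemma}
\begin{proof}
For $\theta,\theta'\in V$ we have $e_2(\theta+\theta')=e_2(\theta)+e_2(\theta')+e_1(\theta\theta')$, and Newton's identities give $e_3(\theta)=e_1(\theta^3)$. So $\Tr_{K/\F_2}(\beta e_2+\gamma e_3)$ is a quadratic form on the $\F_2$-space $V$. Its polar form is
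\[
\Tr_{L/\F_2}\bigl(\ell(\theta)\theta'^2\bigr),\qquad \ell(\theta)=\gamma^2\theta^4+\beta^2\theta^2+\gamma\theta .
\]
Squaring permutes $V$, and $\ell(V)\subseteq V$. The trace form is nondegenerate on $V$, because the decomposition $L=K\oplus V$ is orthogonal. The radical therefore consists of the roots of $\ell$ in $V$. Such a root has degree at most three over $K$, so it lies in $K\cap V=\{0\}$. Thus the form is nondegenerate and the sum is $\pm q^2$.

The summand is constant on the orbits of $\theta\mapsto\theta^q$, and all nonzero orbits in $V$ have length five. So the sum is $1$ modulo $5$. Since $q^2\equiv\eps\pmod5$, the sign is $\eps$. The last claim follows by Fourier inversion on $K^2$, after removing $\theta=0$.
\end{proof}

\begin{proposition}\label{prop:even}
As $a$ runs through $V\setminus\{0\}$, the number $W(a)/q^2$ takes exactly the values listed in Theorem~\ref{thm:main}(ii), with the multiplicities given there.
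\end{proposition}
\begin{proof}
Put $C(\eta,c_2,c_3)=\sum_{x\in K}\psi(\eta(x^3+c_2x+c_3))$. As in~\cite[Section~8]{Kol}, given $\theta\in V\setminus\{0\}$ and $\eta\in K^\times$, set $a=\lambda\theta$ with $\lambda^2=1/(\eta e_5(\theta))$. The substitution $u=\lambda x$ in Theorem~\ref{thm:kolsch}(ii) gives $W(a)=q^2C(\eta,e_2(\theta),e_3(\theta))$. Every $a\in V\setminus\{0\}$ arises from exactly $q-1$ pairs $(\theta,\eta)$, one for each $\lambda\in K^\times$. By Lemma~\ref{lem:bent}, the multiplicity of $t$ is therefore
\begin{equation}\label{eq:mult}
(q^2-\eps)\,n_1(t)+(\eps q^2-1)\,n_0(t),
\end{equation}
where
\begin{align*}
(q-1)n_1(t)&=\#\{(\eta,c_2,c_3)\in K^\times\times K^2:C(\eta,c_2,c_3)=t\},\\
(q-1)n_0(t)&=\#\{\eta\in K^\times:C(\eta,0,0)=t\}.
\end{align*}
Carlitz~\cite{Car79} evaluated these cubic sums. His results give the first two columns of values below, and Parseval's identity then gives the third.
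\[
\begin{array}{l|ccc}
&C(\eta,0,0)&|C(\eta,c_2,0)|&\#\{c_2:C(\eta,c_2,0)\ne0\}\\\hline
m\text{ odd}&0&0\text{ or }\sqrt{2q}&q/2\\
m\text{ even, }\eta\text{ not a cube}&\rho&\sqrt q&q\\
m\text{ even, }\eta\text{ a cube}&-2\rho&0\text{ or }2\sqrt q&q/4
\end{array}
\]
As $c_3$ varies, the factor $\psi(\eta c_3)$ takes each sign $q/2$ times. For odd $m$ we obtain $n_1(0)=q^2/2$, $n_1(\pm\sqrt{2q})=q^2/4$ and $n_0(0)=1$. For even $m$ we obtain
\[
n_1(0)=\frac{q^2}4,\quad n_1(\pm\rho)=\frac{q^2}3,\quad n_1(\pm2\rho)=\frac{q^2}{24},\quad n_0(\rho)=\frac23,\quad n_0(-2\rho)=\frac13 .
\]
All other values of $n_0$ and $n_1$ vanish. Substitution into Eq.~\eqref{eq:mult} finishes the proof.
\end{proof}

\section{A character sum on a family of cubic surfaces}
Let
\[
P(x,y,z)=1+x+y+z+xy+yz+zx=(1+x)(1+y)(1+z)+xyz .
\]
The calculation of $\mathcal B$ in the next section leads to the sums
\[
T(\tau)=\sum_{\substack{x,y,z\in K\\(1+x)(1+y)(1+z)=\tau xyz}}\psi(P(x,y,z)),\qquad\tau\in K^\times .
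\]

\begin{proposition}\label{prop:T}
We have $T(1)=q^2+q$, and for $\tau\ne0,1$,
\[
T(\tau)=6q+\eps\left(\Kl\Bigl(\frac\tau{(1+\tau)^4}\Bigr)^2-q\right).
\]
\end{proposition}

The proof needs two lemmas about the function
\[
h(p)=\frac{(1+p)^3}{p^2}=p+1+\frac1p+\frac1{p^2},\qquad p\in K^\times .
\]
The second expression shows that $\psi(h(p))=\eps\psi(p)$.

\begin{lemma}\label{lem:h}
For every function $\Phi\colon K\to\CC$,
\[
\sum_{p\in K^\times}(\psi(p)-1)\Phi(h(p))=\sum_{\kappa\in K}(\eps\psi(\kappa)-1)\Phi(\kappa).
\]
\end{lemma}
\begin{proof}
It suffices to show that $h$ maps $\{p:\psi(p)=-1\}$ bijectively onto $\{\kappa:\eps\psi(\kappa)=-1\}$. It maps the first set into the second, and both have $q/2$ elements. Suppose that $h(p)=h(p')$ with $p\ne p'$. Dividing by $p+p'$ and clearing denominators gives
\[
p^2p'^2+(1+p)p'+p=0.
\]
Here $p\ne1$, as otherwise $p'=1$. Since this quadratic equation in $p'$ has a solution, $\psi(p^3/(1+p)^2)=1$. But $p^3/(1+p)^2=p+(1+p)^{-1}+(1+p)^{-2}$, so $\psi(p)=1$. Hence $h$ is injective on the first set.
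\end{proof}

The next identity can be viewed as a characteristic two relative of Clausen's formula for the square of a hypergeometric function; see~\cite{EG} for odd characteristic.

\begin{lemma}\label{lem:square}
For $v\in K\setminus\{0,1\}$ and $\sigma=v^2+v$,
\begin{equation}\label{eq:square}
\Kl(v^3(1+v))^2-q=\sum_{p\in K^\times}\Kl(\sigma h(p)).
\end{equation}
The sum of these numbers over all $v\in K\setminus\{0,1\}$ is $-2-\eps q$.
\end{lemma}
\begin{proof}
For $\Phi(\kappa)=\psi(v\kappa)$, the right side in Lemma~\ref{lem:h} vanishes. Since
\[
\psi(vh(p))=\psi(v)\,\psi\bigl(vp+(v+\sqrt v)/p\bigr),
\]
we get $\Kl(v(v+\sqrt v))=\Kl((1+v)(v+\sqrt v))$. Squaring the arguments gives $\Kl(v^2\sigma)=\Kl((1+v)^2\sigma)$, which is an identity of Helleseth and Zinoviev~\cite{HZ}. Thus
\[
\Kl(v^3(1+v))^2=\sum_{x,y\in K^\times}\psi\Bigl(x+\frac{v^2\sigma}x+y+\frac{(1+v)^2\sigma}y\Bigr).
\]
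Put $y=xt(1+v)/v$. The coefficients of $x$ and $1/x$ become $1+t(1+v)/v$ and $v^2\sigma+\sigma^2/t$. Their product is $\sigma+\sigma^2(t+1/t)$. When the first vanishes, the second equals $\sigma\neq0$. Repeated use of Eq.~\eqref{eq:kl} gives, with all variables in $K^\times$,
\begin{align*}
\Kl(v^3(1+v))^2&=\sum_t\Kl\bigl(\sigma+\sigma^2(t+1/t)\bigr)
=\sum_{t,x}\psi\Bigl(\frac\sigma x+x+\sigma x\Bigl(t+\frac1t\Bigr)\Bigr)\\
&=\sum_x\psi\Bigl(x+\frac\sigma x\Bigr)\Kl(\sigma x)
=\sum_{x,w}\psi\Bigl(x+\frac\sigma x+w+\frac{\sigma x}{w^2}\Bigr).
\end{align*}
In the last step we wrote $\Kl(\sigma x)=\sum_w\psi(w^2+\sigma x/w^2)$. With $w=px$, the argument of $\psi$ is $(1+p)x+\sigma(1+p)^2/(p^2x)$. Summing over $x$ yields $\Kl(\sigma h(p))+q[p=1]$, which proves Eq.~\eqref{eq:square}.

Now fix $p$ and sum over $v\ne0,1$. For $p=1$ the result is $-(q-2)$. For $p\ne1$, Eq.~\eqref{eq:klsum} shows that it is
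\[
2+\sum_{\kappa\in K}(1+\psi(\kappa))\Kl(\kappa h(p))=2+\eps q\psi(p).
\]
Since $\sum_{p\ne0,1}\psi(p)=-1-\eps$, the total is $-2-\eps q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Write $P=(1+x)(1+y)+z(1+x+y)$. The value $T(1)$ is the number of zeros of $P$. There are $q^2-q$ zeros with $x+y\ne1$ and $2q$ zeros with $x+y=1$, so $T(1)=q^2+q$. Summing over $z$ first also shows that $\sum_{K^3}\psi(P)=q\sum_x\psi(x^2+x)=q^2$.

Now let $\tau\ne1$, and put $v=1/(1+\tau)$ and $\sigma=v^2+v$. Then $\sigma\ne0$, $\psi(\sigma)=1$ and $v^3(1+v)=\tau/(1+\tau)^4$.

\medskip\noindent\textbf{Reduction to a sum in one variable.}
The surface has the equation $xyz+vP=0$. Detecting it with additive characters gives
\[
T(\tau)=q+\frac1q\sum_{w\in K^\times}\ \sum_{x,y,z\in K}\psi\Bigl(\frac{xyz+(v+w)P}w\Bigr).
\]
Put $\theta=v+w$ and $(x',y',z')=(x+\theta,y+\theta,z+\theta)$. Then
\[
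xyz+\theta P=x'y'z'+(\theta^2+\theta)(1+x'+y'+z').
\]
With $r=(\theta^2+\theta)/w=1+w+\sigma/w$, summation over $z'$ leaves
\[
T(\tau)=q+\sum_{w\in K^\times}\ \sum_{x'y'=rw}\psi(r(1+x'+y')).
\]
Terms with $x'=0$ occur only when $r=0$, that is, when $w\in\{v,v+1\}$. They contribute $2q$. Hence
\[
T(\tau)=3q+\sum_{w,x\in K^\times}\psi(r+rx+r^2w/x).
\]
Substitute $w=xs^2$ with $s\in K^\times$. Since $\psi(r^2s^2)=\psi(rs)$, the argument may be replaced by $(1+x+s)(1+xs^2+\sigma/(xs^2))$. Expanding this and replacing $x^2s^2$ by $xs$ turns it into
\[
1+s+\frac\sigma{s^2}+(1+s)^3x+\frac{\sigma(1+s)}{s^2x}.
\]
The sum over $x$ is given by Eq.~\eqref{eq:kl}, and the extra term at $s=1$ contributes $q\psi(\sigma)=q$. Using $\psi(s)=\psi(s^2)$ and renaming $s^2$ as $s$, we find
\begin{equation}\label{eq:TJ}
T(\tau)=4q+\eps J,\qquad J=\sum_{s\in K^\times}\psi\Bigl(s+\frac\sigma s\Bigr)\Kl\Bigl(\frac{\sigma(1+s)^2}s\Bigr).
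\end{equation}

\noindent\textbf{Evaluating $J$.}
We compute
\[
U=\sum_{x,y\in K^\times}\psi\Bigl(x+y+xy+\frac\sigma x+\frac\sigma y+\frac\sigma{xy}\Bigr)
\]
in two ways. Summing over $y$ with Eq.~\eqref{eq:kl} gives $U=J+\eps q$.

On the other hand, put $p=x+y$ and $e=xy$. A pair $(p,e)\in K\times K^\times$ comes from $1+\psi(e/p^2)$ pairs $(x,y)$ if $p\ne0$, and from one pair if $p=0$. Therefore
\[
U=\sum_{e\in K^\times}\sum_{p\in K}\psi\Bigl(p+e+\frac{\sigma(1+p)}e\Bigr)
+\sum_{p\in K^\times}\psi(p)\sum_{e\in K^\times}\psi\Bigl(\frac{(1+p)^2}{p^2}e+\frac{\sigma(1+p)}e\Bigr).
\]
In the first double sum, summation over $p$ forces $e=\sigma$, so its value is $\eps q$. By Eq.~\eqref{eq:kl}, the second equals $\eps q+\sum_{p\ne0}\psi(p)\Kl(\sigma h(p))$. Thus
\[
J=\eps q+\sum_{p\in K^\times}\psi(p)\Kl(\sigma h(p)).
\]
Apply Lemma~\ref{lem:h} with $\Phi(\kappa)=\Kl(\sigma\kappa)$. Its right side is $\eps q$ by Eq.~\eqref{eq:klsum}. Together with Lemma~\ref{lem:square}, this gives
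\[
J=2\eps q+\sum_{p\in K^\times}\Kl(\sigma h(p))=2\eps q+\Kl(v^3(1+v))^2-q .
\]
Inserting this into Eq.~\eqref{eq:TJ} proves the proposition.
\end{proof}

\section{Determining the signs}
We now prove that $\mathcal B=B$. The factor $\psi(e_2(z))$ prevents a direct use of the Davenport--Hasse theorem. We therefore combine it with a function of $e_1(z)$ so that it becomes a character on polynomials in the sense of Hayes~\cite{Hay}. The associated $L$-function has degree two, and this lets us descend from $L$ to $K$.

Choose a self-dual basis of $K$ over $\F_2$, which exists by~\cite{Lem}. Let $\phi(x)=i^{\mathrm{wt}(x)}$, where $i^2=-1$ and $\mathrm{wt}$ is the Hamming weight in this basis. This standard function satisfies
\begin{equation}\label{eq:phi}
\phi(x+y)=\phi(x)\phi(y)\psi(xy),\qquad\phi(x)^2=\psi(x).
\end{equation}
Put $\Gamma=\sum_{x\in K}\phi(x)=(1+i)^m$. Every basis element $u$ has $\Tr_{K/\F_2}(u)=\Tr_{K/\F_2}(u^2)=1$, so $\mathrm{wt}(1)=m$. Using Eq.~\eqref{eq:phi} for the last formula, we get
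\begin{equation}\label{eq:Gamma}
|\Gamma|^2=q,\qquad\Gamma^2=q\phi(1),\qquad\sum_{x\in K}\phi(x)\psi(\lambda x)=\Gamma\bar\phi(\lambda).
\end{equation}

For the next three lemmas, fix $\chi\ne\chi_0$. For $\lambda\in K$ put
\begin{gather*}
G(\lambda)=\sum_{x\in K}\chi(x)\phi(x)\psi(\lambda x),\qquad
\Delta(\lambda)=g(\chi)\Gamma\bar\phi(\lambda),\qquad
Y(\lambda)=\frac{|G(\lambda)|^2}q-1,\\
G_5(\lambda)=\sum_{z\in L}\chi(e_5(z))\,\phi(e_1(z))\,\psi\bigl(e_2(z)+\lambda e_1(z)\bigr).
\end{gather*}
We omit the argument $\lambda$ when no confusion can arise.

\begin{lemma}\label{lem:lift}
We have $G_5=G^5-5\Delta G^3+5\Delta^2G$ and $G^2=\Delta(Y+1)$.
\end{lemma}
\begin{proof}
For a monic polynomial $f=X^n+c_1X^{n-1}+c_2X^{n-2}+\dots\in K[X]$, with $c_j=0$ for $j>n$, define
\[
\Lambda(f)=\chi(f(0))\,\phi(c_1)\,\psi(c_2+\lambda c_1).
\]
The corresponding coefficients of a product $ff'$ are $c_1+c_1'$ and $c_2+c_2'+c_1c_1'$. So $\Lambda$ is completely multiplicative by Eq.~\eqref{eq:phi}. The sum of $\Lambda(f)$ over all monic $f$ of degree $n$ is $G$ for $n=1$, and it is $\Delta$ for $n=2$ by Eq.~\eqref{eq:Gamma}. For $n\ge3$ it vanishes, as we see by summing over $c_2$. Hence, as formal power series in $u$,
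\[
\prod_\pi\bigl(1-\Lambda(\pi)u^{\deg\pi}\bigr)^{-1}=1+Gu+\Delta u^2=(1+\alpha u)(1+\beta u)
\]
for some $\alpha,\beta\in\CC$, where $\pi$ runs through the monic irreducible polynomials. Comparing the coefficients of $u^5$ in the logarithms gives
\[
\sum_{\deg\pi\mid5}\deg\pi\cdot\Lambda(\pi)^{5/\deg\pi}=\alpha^5+\beta^5 .
\]
The left side is the sum of $\Lambda$ over the characteristic polynomials of all $z\in L$, which is $G_5$. Expressing $\alpha^5+\beta^5$ through $\alpha+\beta=G$ and $\alpha\beta=\Delta$ gives the first claim.

By Eq.~\eqref{eq:gauss}, $q\chi(x)=g(\chi)\sum_y\bar\chi(y)\psi(xy)$. Eqs.~\eqref{eq:Gamma} and~\eqref{eq:phi} then give
\[
qG(\lambda)=g(\chi)\Gamma\sum_{y\in K}\bar\chi(y)\bar\phi(\lambda+y)=\Delta(\lambda)\overline{G(\lambda)} .
\]
Multiplication by $G/q$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:Bhat}
We have
$\widehat{\mathcal B}(\chi)=qg(\chi)^2\sum_{\lambda\in K}(Y^3-2Y^2-2Y+1)$.
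\end{lemma}
\begin{proof}
By definition,
\[
\widehat{\mathcal B}(\chi)=\sum_{\substack{z\in L,\ \mu\in K\\ \mu=1+e_1(z)}}\chi(e_5(z))\bar\chi(\mu)\psi(e_2(z))\psi(\mu).
\]
If $e_1(z)=1+\mu$, then $\psi(\mu)=\phi(e_1(z))\bar\phi(1)\bar\phi(\mu)$ by Eq.~\eqref{eq:phi}. We make this replacement and detect the condition on $\mu$ by $q^{-1}\sum_\lambda\psi(\lambda(1+e_1(z)+\mu))$. This yields
\[
\widehat{\mathcal B}(\chi)=\frac{\bar\phi(1)}q\sum_{\lambda\in K}\psi(\lambda)G_5(\lambda)\overline{G(\lambda)} .
\]
By Lemma~\ref{lem:lift},
\[
G_5\overline G=q(Y+1)\Delta^2\bigl((Y+1)^2-5(Y+1)+5\bigr)=q\Delta^2(Y^3-2Y^2-2Y+1).
\]
Finally, $\Delta(\lambda)^2=qg(\chi)^2\phi(1)\psi(\lambda)$ by Eqs.~\eqref{eq:phi} and~\eqref{eq:Gamma}.
\end{proof}

\begin{lemma}\label{lem:moments}
We have
\[
\sum_{\lambda\in K}Y=-1,\qquad\sum_{\lambda\in K}Y^2=q-2,\qquad q\sum_{\lambda\in K}Y^3=\widehat T(\chi^2).
\]
\end{lemma}
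\begin{proof}
Put $\xi(x)=\chi^2((1+x)/x)$ for $x\ne0,1$, and $\xi(0)=\xi(1)=0$. Then $\sum_x\xi(x)=-1$. By Eq.~\eqref{eq:phi}, $\phi(ty)\bar\phi(y)=\phi((1+t)y)\psi((1+\sqrt t)y)$. Hence
\[
|G(\lambda)|^2=\sum_{t\in K^\times}\chi(t)\sum_{y\in K^\times}\phi((1+t)y)\,\psi\bigl((1+\sqrt t)y+\lambda(1+t)y\bigr).
\]
The term $t=1$ is $q-1$. For $t\ne1$, put $x=1/(1+\sqrt t)$, so that $\chi(t)=\xi(x)$. The inner sum is then $\Gamma\bar\phi(\lambda+x)-1$ by Eq.~\eqref{eq:Gamma}. It follows that
\begin{equation}\label{eq:Y}
Y(\lambda)=\frac\Gamma q\sum_{x\in K}\xi(x)\bar\phi(\lambda+x).
\end{equation}
Summing over $\lambda$ gives the first formula. Since $Y$ is real and $\sum_\lambda\bar\phi(\lambda+x)\phi(\lambda+y)=q[x=y]$, we also get $\sum_\lambda Y^2=\sum_x|\xi(x)|^2=q-2$.

For the third formula, Eq.~\eqref{eq:phi} gives
\[
\bar\phi(\lambda+x)\bar\phi(\lambda+y)\phi(\lambda+z)=\bar\phi(\lambda+x+y+z)\,\psi((x+z)(y+z)).
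\]
Writing $Y^3=Y^2\overline Y$ and using Eq.~\eqref{eq:Y}, we obtain
\[
q\sum_{\lambda\in K}Y^3=\sum_{x,y,z\in K}\xi(x)\xi(y)\bar\xi(z)\psi((x+z)(y+z))
=\sum_{x,y,z\in K}\xi(x)\xi(y)\xi(z)\psi(P(x,y,z)).
\]
In the last step we replaced $z$ by $z+1$ and used $\bar\xi(z+1)=\xi(z)$.

Group the triples with $x,y,z\notin\{0,1\}$ according to $\tau=(1+x)(1+y)(1+z)/(xyz)$. The remaining triples occurring in $T(\tau)$ are those with one coordinate $0$ and another coordinate $1$. Their contribution to $T(\tau)$ does not depend on $\tau$, so it disappears from $\widehat T(\chi^2)$. This proves the third formula.
\end{proof}

\begin{proposition}\label{prop:B}
For all $k\in K^\times$ we have $\mathcal B(k)=B(k)$.
\end{proposition}
\begin{proof}
Define $R(1)=q$ and $R(\tau)=\eps(\Kl(\tau/(1+\tau)^4)^2-q)$ for $\tau\ne0,1$. Then Eq.~\eqref{eq:B} reads
\[
B(k)=\sum_{\tau\in K^\times}R(\tau)\Kl(k/\tau)-\eps(q+1).
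\]
By Proposition~\ref{prop:T}, $T(\tau)=6q+R(\tau)+(q^2-6q)[\tau=1]$. Moreover $R(\tau^2)=R(\tau)$. So for $\chi\ne\chi_0$ we have $\widehat T(\chi^2)=\widehat R(\chi)+q^2-6q$. Lemmas~\ref{lem:Bhat} and~\ref{lem:moments} now give
\[
\widehat{\mathcal B}(\chi)=g(\chi)^2\Bigl(\widehat R(\chi)+q^2-6q+q\bigl(-2(q-2)+2+q\bigr)\Bigr)=g(\chi)^2\widehat R(\chi)=\widehat B(\chi).
\]

It remains to treat $\chi_0$. Write $z=\theta+u$ with $\theta\in V$ and $u\in K$. We sum over $u\neq1$ and remove the term $z=0$. By Eq.~\eqref{eq:shift} and Lemma~\ref{lem:bent},
\[
\widehat{\mathcal B}(\chi_0)=\sum_{u\ne1}\psi(u+1)\sum_{\theta\in V}\psi(e_2(\theta))-\eps=-\eps(q^2+1).
\]
Lemma~\ref{lem:square} with $v=1/(1+\tau)$ gives $\widehat R(\chi_0)=q+\eps(-2-\eps q)=-2\eps$. Hence $\widehat B(\chi_0)=-2\eps-\eps(q^2-1)=-\eps(q^2+1)$ as well.
\end{proof}

\section{Counting the Walsh values}
We use the known distribution of binary Kloosterman sums~\cite{LW}. For $k\in K^\times$, the integer $\Kl(k)$ is odd and $|\Kl(k)|<2\sqrt q$. If $m\geq2$, then $\Kl(k)\equiv-1\pmod4$, and each $t\equiv-1\pmod4$ with $|t|<2\sqrt q$ is attained exactly $H(t^2-4q)$ times. For $m=1$ we have $\Kl(1)=1$ and $H(-7)=1$. So for all $m$ and all odd $t$ with $|t|<2\sqrt q$,
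\begin{equation}\label{eq:LW}
\#\{k\in K^\times:\Kl(k)=\pm t\}=H(t^2-4q)\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
The formula follows from Lemma~\ref{lem:change} and Propositions~\ref{prop:A} and~\ref{prop:B}. From $|\Kl|\le2\sqrt q$ we get $|\Kl^2-q|\le3q$, and so
\[
|B(k)|\le2q^{3/2}+q+1+6q^{3/2}(q-2)\le6q^{5/2}.
\]
For $q\ge4$ this is smaller than $q^4-q^2+1\le A(k)$. For $q=2$ we have $A(1)=15$ and $B(1)=5$. This proves positivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:values}]
Consider $W(a)/q^2$ in the three cases of Theorem~\ref{thm:kolsch}. In case (i) it is odd, of absolute value $q+1>2\sqrt q$. In case (ii) it is even by Proposition~\ref{prop:even}. In case (iii) it is odd, of absolute value less than $2\sqrt q$. The three cases therefore produce disjoint sets of values, which proves parts (i) and (ii) and the final assertion.

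For odd $t$ with $|t|<2\sqrt q$, Theorem~\ref{thm:fibres} gives
\[
\nu(t)=\sum_{\substack{k\in K^\times\\\Kl(k)=t}}\frac{A(k)+B(k)}2+\sum_{\substack{k\in K^\times\\\Kl(k)=-t}}\frac{A(k)-B(k)}2 .
\]
Eqs.~\eqref{eq:sum} and~\eqref{eq:diff} follow from this and Eqs.~\eqref{eq:A} and~\eqref{eq:LW}.

The formula for $\nu(t)$ has $H(t^2-4q)\ge1$ summands. Each is positive and equals $q^4/2+O(q^{5/2})$. The multiplicities in parts (i) and (ii) are positive too, and Eq.~\eqref{eq:bzero} contributes no further values. This proves the corollary.
\end{proof}

Table~\ref{tab:examples} lists the result for $m\le4$. For $m=1$ it is the known distribution of the inverse function on $\F_{32}$, as it must be. As an independent test, the APN property forces $\sum_tt^3\nu(t)$ to be $2q^4$ for odd $m$ and $2q^4+2\rho^3$ for even $m$. All four rows satisfy this.

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
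\begin{tabular}{@{}cl|rrrrrrrr@{}}
\toprule
$m$&&$t=0$&$1$&$2$&$3$&$4$&$5$&$7$&$8$\\
\midrule
1&$\nu(t)$&5&10&5&&&&&\\
 &$\nu(-t)$&&5&5&&&&&\\
\midrule
2&$\nu(t)$&60&260&80&145&15&&&\\
 &$\nu(-t)$&&230&90&132&10&&&\\
\midrule
3&$\nu(t)$&2015&6063&&6210&1040&2135&&\\
 &$\nu(-t)$&&6060&&6105&1040&2098&&\\
\midrule
4&$\nu(t)$&16320&163304&&130780&21930&131544&66250&2720\\
 &$\nu(-t)$&&163181&&130920&21760&131180&65880&2805\\
\bottomrule
\end{tabular}
\medskip
\caption{Multiplicities on $\F_{2^{5m}}$ for $|t|\le2\sqrt q$. In addition, $t=3,-5,9,-17$ occurs once for $m=1,2,3,4$, respectively.}
\label{tab:examples}
\end{table}

Unlike $A(k)$, the number $B(k)$ is not determined by $\Kl(k)$. For $q=16$ and $\alpha^4=\alpha+1$ we have $\Kl(1)=\Kl(\alpha)=-1$, but $B(1)=897$ and $B(\alpha)=-255$. So isogenous curves need not occur equally often among the $\mathcal E_a$.

\section{Cyclic codes and codes of minimum distance six}
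Put $Q=q^5$ and consider the binary cyclic code
\[
\mathcal C=\Bigl\{\bigl(\Tr_{L/\F_2}(ax^D+bx)\bigr)_{x\in L^\times}:a,b\in L\Bigr\}.
\]
For odd $m$ let $\nu_0(0)=2$. For even $m$ let $\nu_0(0)=1$, $\nu_0(\rho)=2/3$ and $\nu_0(-2\rho)=1/3$. In all other cases let $\nu_0(t)=0$.

\begin{theorem}\label{thm:weights}
The code $\mathcal C$ has length $Q-1$ and dimension $10m$. It has exactly $(Q-1)(\nu(t)+\nu_0(t))$ nonzero words of weight $(Q-q^2t)/2$, with $\nu$ as in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
The word indexed by $(a,b)$ has weight $(Q-W(a,b))/2$. The pairs with $ab\ne0$ account for $\nu$. By Eq.~\eqref{eq:bzero} and $W(0,b)=0$ for $b\neq0$, the pairs with exactly one zero entry account for $\nu_0$. None of these words is zero, because $q^2(q+1)<Q$.
\end{proof}

For odd $m$, the same numbers give the cross-correlation distribution of an $m$-sequence of period $Q-1$ and its decimation by $D$: the value $q^2t-1$ occurs for exactly $\nu(t)$ shifts.

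Since $x^D$ is APN, the code whose parity check matrix has the columns $(1,x,x^D)$, $x\in L$, has minimum distance $6$; see~\cite{CCZ}. Its words of weight $6$ correspond to the six-element subsets of the graph of $x^D$ with sum zero. Their number is not fixed by the APN property, but we can now compute it.

\begin{theorem}\label{thm:six}
The number of six-element sets $S\subseteq L$ with $\sum_{x\in S}x=\sum_{x\in S}x^D=0$ is
\[
A_6=\frac{Q(Q-1)\bigl(Q^2-9Q+q^3+q^2+16-\eps\bigr)}{720}.
\]
\end{theorem}
\begin{proof}
Let $M_j=\sum_{k\in K^\times}\Kl(k)^j$. Moisio~\cite{Moi07} showed that
\begin{align*}
M_6&=5q^4-(5+\eps)q^3-9q^2-5q-1,\\
M_8&=14q^5-(15+7\eps)q^4-28q^3-20q^2-7q-1 .
\end{align*}
We evaluate $\Sigma=\sum_tt^6(\nu(t)+\nu_0(t))$. By Theorem~\ref{thm:main} and Eq.~\eqref{eq:LW}, the odd $t$ contribute
\[
(q+1)^6+(q^4-q^2+1)M_6+qM_8=5q^8-5q^7+q^6-9q^5-\eps(q^7+6q^5+q^3).
\]
The even $t$ contribute $4q^7+4q^5$ for odd $m$ and $6q^7+16q^5$ for even $m$. In both cases $\Sigma=5q^8+q^6+q^5-\eps q^3$. By orthogonality, the number of ordered $6$-tuples of points of the graph with sum zero is
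\[
\frac1{Q^2}\sum_{a,b\in L}W(a,b)^6=Q^4+(Q-1)q^2\Sigma=Q^4+Q(Q-1)(5Q+q^3+q^2-\eps).
\]
No two or four distinct points of the graph have sum zero, by the APN property. So in each such tuple, either all six points are distinct or every point occurs an even number of times. The second type accounts for $Q+15Q(Q-1)+15Q(Q-1)(Q-2)$ tuples. Subtracting this number from $Q^4$ leaves $Q(Q-1)(Q^2-14Q+16)$. Hence $720A_6=Q(Q-1)(Q^2-9Q+q^3+q^2+16-\eps)$.
\end{proof}

It would be interesting to have a similarly closed formula for the number of words of weight $5$ in the dual of $\mathcal C$. By Theorem~\ref{thm:fibres}, this comes down to evaluating $\sum_kB(k)\Kl(k)^5$.

\section*{Declaration of AI use}
This paper, including its proofs, was produced by an AI system. The numerical examples were obtained from the stated formulas without running software, and no proof depends on them.

\begin{thebibliography}{99}
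\bibitem{AGGMY} O.~Ahmadi, F.~G\"olo\u{g}lu, R.~Granger, G.~McGuire, and E.~S. Yilmaz, \emph{Fibre products of supersingular curves and the enumeration of irreducible polynomials with prescribed coefficients}, Finite Fields Appl. \textbf{42} (2016), 128--164.
\bibitem{BCCDK} L.~Budaghyan, M.~Calderini, C.~Carlet, D.~Davidova, and N.~Kaleyski, \emph{On two fundamental problems on APN power functions}, IEEE Trans. Inform. Theory \textbf{68} (2022), 3389--3403.
\bibitem{CCD} A.~Canteaut, P.~Charpin, and H.~Dobbertin, \emph{Weight divisibility of cyclic codes, highly nonlinear functions on $\F_{2^m}$, and crosscorrelation of maximum-length sequences}, SIAM J. Discrete Math. \textbf{13} (2000), 105--138.
\bibitem{CCZ} C.~Carlet, P.~Charpin, and V.~Zinoviev, \emph{Codes, bent functions and permutations suitable for DES-like cryptosystems}, Des. Codes Cryptogr. \textbf{15} (1998), 125--156.
\bibitem{Car69} L.~Carlitz, \emph{A note on exponential sums}, Pacific J. Math. \textbf{30} (1969), 35--37.
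\bibitem{Car79} L.~Carlitz, \emph{Explicit evaluation of certain exponential sums}, Math. Scand. \textbf{44} (1979), 5--16.
\bibitem{Dob} H.~Dobbertin, \emph{Almost perfect nonlinear power functions on $GF(2^n)$: a new case for $n$ divisible by $5$}, Finite Fields and Applications (Augsburg, 1999), Springer, 2001, pp.~113--121.
\bibitem{EG} R.~Evans and J.~Greene, \emph{Clausen's theorem and hypergeometric functions over finite fields}, Finite Fields Appl. \textbf{15} (2009), 97--109.
\bibitem{Gor} O.~Gorodetsky, \emph{Irreducible polynomials over $\F_{2^r}$ with three prescribed coefficients}, arXiv:1805.07105.
\bibitem{Hay} D.~R. Hayes, \emph{The distribution of irreducibles in $GF[q,x]$}, Trans. Amer. Math. Soc. \textbf{117} (1965), 101--127.
\bibitem{HZ} T.~Helleseth and V.~Zinoviev, \emph{New Kloosterman sums identities over $\F_{2^m}$ for all $m$}, Finite Fields Appl. \textbf{9} (2003), 187--193.
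\bibitem{Kol} L.~K\"olsch, \emph{The Walsh spectrum of the Dobbertin APN function}, arXiv:2611.18907, 2026.
\bibitem{LW} G.~Lachaud and J.~Wolfmann, \emph{The weights of the orthogonals of the extended quadratic binary Goppa codes}, IEEE Trans. Inform. Theory \textbf{36} (1990), 686--692.
\bibitem{Lem} A.~Lempel, \emph{Matrix factorization over $GF(2)$ and trace-orthogonal bases of $GF(2^n)$}, SIAM J. Comput. \textbf{4} (1975), 175--186.
\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{Moi07} M.~Moisio, \emph{The moments of a Kloosterman sum and the weight distribution of a Zetterberg-type binary cyclic code}, IEEE Trans. Inform. Theory \textbf{53} (2007), 843--847.
\bibitem{Moi08} M.~Moisio, \emph{Kloosterman sums, elliptic curves, and irreducible polynomials with prescribed trace and norm}, Acta Arith. \textbf{132} (2008), 329--350.
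\bibitem{SV} R.~Schoof and M.~van der Vlugt, \emph{Hecke operators and the weight distributions of certain codes}, J. Combin. Theory Ser. A \textbf{57} (1991), 163--186.
\end{thebibliography}
\end{document}
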